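\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}[section]
\numberwithin{equation}{section}
\newcommand{\BE}{\operatorname{BE}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The principal eigenvalue of the $p$-operator]{A Short Proof of the Sharp Estimate for the Principal Eigenvalue of the $p$-Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an elliptic diffusion operator with a smooth invariant measure on a compact connected manifold whose boundary is empty or convex. Koerber proved that, under $\BE(0,N)$ with $N<\infty$, the principal Neumann eigenvalue of the $p$-operator $L_p$ is at least $(p-1)\pi_p^p/D^p$, with equality exactly when $L$ satisfies $\BE(0,1)$. We give a short proof of both assertions, which treats all $p\in(1,\infty)$ at once and includes $N=\infty$. The eigenfunction is compared with an oscillator with constant damping, whose range and length are given by two explicit integrals.
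\end{abstract}
\maketitle

\section{Introduction}

The principal Neumann eigenvalue determines the best constant in the Poincar\'e inequality, and it is a classical problem to bound it from below in terms of the diameter $D$. For the Laplacian, the optimal bound $\pi^2/D^2$ is due to Payne and Weinberger \cite{PW} on convex domains and to Zhong and Yang \cite{ZY} under non-negative Ricci curvature. Kr\"oger \cite{Kr} derived it by comparing the gradient of an eigenfunction with that of a one-dimensional model, and Bakry and Qian \cite{BQ} carried this method over to diffusion operators. Valtorta \cite{Va} extended it to the $p$-Laplacian, and Koerber \cite{Ko} to the $p$-operator of a diffusion operator.

In this method the model must have the same range as the eigenfunction. The radial models of \cite{Va,Ko} do not attain every range, so these proofs need a maximum comparison based on volume growth, besides a refined $p$-Bochner inequality and a Pr\"ufer analysis of the models. Several other routes are known. For $p\le2$, the inequality has a short proof by moduli of continuity (see \cite{AC}, \cite[Section 8]{An} and \cite[Section 2]{LW1}). For all $p$, Li and Wang \cite{LW1,LW2} proved it under $\BE(0,\infty)$ without a maximum comparison. They use models with drift $\kappa t$, study their ranges and lengths by the Pr\"ufer transformation, and let $\kappa\nearrow0$. For $p\ge2$, Seto \cite{Se} matches the range with radial models of large dimension. Finally, needle decompositions \cite{Kl,CM} reduce the inequality to one dimension by means of optimal transport.

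We give a direct proof of the main theorem of \cite{Ko}, including the case of equality. The notation is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Let $M$ be a compact connected smooth manifold with an elliptic diffusion operator $L$ and a smooth $L$-invariant measure. Suppose that $\partial M$ is empty or convex and that $L$ satisfies $\BE(0,N)$ for some $N\in[1,\infty]$. Then the principal Neumann eigenvalue $\lambda$ of $L_p$ and the intrinsic diameter $D$ satisfy
\[
\lambda\ge(p-1)\frac{\pi_p^p}{D^p},\qquad \pi_p:=2\int_0^1\frac{dr}{(1-r^p)^{1/p}}.
\]
Equality holds if and only if $L$ satisfies $\BE(0,1)$.
\end{theorem}

Our model $w$ has \emph{constant} drift. Its range is given by an explicit integral, which shows that it can be matched to every eigenfunction $u$. Moreover, if $\lambda=p-1$, then $v=w^{-1}\circ u$ satisfies
\[
\tfrac1{p-1}L_pv=k|\nabla v|^p+h(v)\big(|\nabla v|^p-1\big)
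\]
with a constant $k$ and an increasing function $h$. The monotonicity of $h$ and the ordinary Bochner formula give $|\nabla v|\le1$. Hence $D$ is at least the length of the model, which is at least $\pi_p$. Apart from textbook geometry, we use only the standard regularity of eigenfunctions and Hopf's maximum principle.

Several ingredients are borrowed. Gradient comparison with a model of the same range is the strategy of \cite{Kr,BQ,Va,LW1}. The constant drift model, its Riccati equation and the length inequality \eqref{eq:length} are taken from Ferone, Nitsch and Trombetti \cite[Lemma 2.2]{FNT} (see also \cite{ENT}), who apply them to thin slices of a convex domain. A constant drift also occurs among the negative curvature models of \cite{NV}. The use of the strong maximum principle and of a gradient flow in the case of equality follows Hang and Wang \cite{HW} and \cite{Va,Ko}. The simplification here comes from using the model of \cite{FNT} directly on $M$, through the range formula \eqref{eq:range}, and from computing with $v$ in place of $u$.

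Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:estimate} we construct the model, prove the gradient comparison, and deduce the estimate and its case of equality. The separate result of \cite{Ko} on non-symmetric linear operators is not considered here.

\section{Preliminaries}\label{sec:prelim}

\subsection{The geometry of diffusion operators}
Let $n=\dim M\ge1$. An elliptic diffusion operator has the form $L=\Delta_g+X\cdot\nabla$ for a Riemannian metric $g$ and a vector field $X$. Its carr\'e du champ is $\Gamma(f)=|\nabla f|^2$, its Hessian $H_f$ is the Riemannian Hessian, and its intrinsic distance $d$ is the infimum of the lengths of paths in $M$. Invariance of a non-zero smooth measure $m=\rho\,d\mathrm{Vol}_g$ means that $\nabla\rho=\rho X$. Thus $\rho=e^{-\phi}$ is positive and
\[
L=\Delta_g-\nabla\phi\cdot\nabla .
\]

Let $\nu$ be the outward unit normal. The boundary is convex if $II(Y,Y):=\langle\nabla_Y\nu,Y\rangle\ge0$ for all $Y$ tangent to $\partial M$.\footnote{This is the usual sign, and the one used in the proof of the gradient comparison in \cite{Ko}. Definition 2.6 in the arXiv version of that paper prints the opposite inequality.} If $f$ is $C^2$ and $\partial_\nu f=0$ on an open part of $\partial M$, then differentiating this condition along $\nabla f$ gives there
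\begin{equation}\label{eq:convex}
\partial_\nu|\nabla f|^2=2H_f(\nabla f,\nu)=-2\,II(\nabla f,\nabla f)\le0 .
\end{equation}

The Bochner formula reads
\[
\Gamma_2(f):=\tfrac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle=|H_f|^2+(\operatorname{Ric}+H_\phi)(\nabla f,\nabla f),
\]
and $\BE(0,N)$ means that $\Gamma_2(f)\ge(Lf)^2/N$ for all smooth $f$, where $1/\infty=0$.

\begin{lemma}\label{lem:BE}
If $L$ satisfies $\BE(0,N)$ for some $N\in[1,\infty]$, then
\begin{equation}\label{eq:bochner}
L|\nabla f|^2\ge2|H_f|^2+2\langle\nabla f,\nabla Lf\rangle
\end{equation}
wherever $f$ is smooth. Moreover, $L$ satisfies $\BE(0,1)$ if and only if $n=1$ and $\phi$ is constant.
\end{lemma}

\begin{proof}
At a given point, $\nabla f$ and $H_f$ can be prescribed freely. The choice $H_f=0$ gives $\operatorname{Ric}+H_\phi\ge0$, which implies \eqref{eq:bochner}. Under $\BE(0,1)$, the choice $\nabla f=0$, $H_f=g$ gives $n\ge n^2$, so $n=1$. If $n=1$, then in an arc length coordinate
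\[
\Gamma_2(f)-(Lf)^2=(\phi''-\phi'^2)f'^2+2\phi'f'f''.
\]
This is non-negative for all $f$ exactly when $\phi'\equiv0$.
\end{proof}

\subsection{$p$-operators}
Where $\nabla f\neq0$, the $p$-operator is
\[
L_pf=|\nabla f|^{p-2}\Big(Lf+(p-2)\frac{H_f(\nabla f,\nabla f)}{|\nabla f|^2}\Big)
=e^{\phi}\operatorname{div}\big(e^{-\phi}|\nabla f|^{p-2}\nabla f\big).
\]
A non-zero $u\in W^{1,p}(M)$ is a Neumann eigenfunction with eigenvalue $\lambda$ if
\[
\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla\eta\rangle\,dm=\lambda\int_M|u|^{p-2}u\,\eta\,dm
\qquad\text{for all }\eta\in C^\infty(M).
\]
The principal eigenvalue is the least positive one; it exists by the direct method. The choice $\eta=1$ shows that its eigenfunctions change sign.

We use the following standard regularity, which holds up to the boundary. An eigenfunction $u$ lies in $C^{1,\alpha}(M)$ by \cite{To,Li}. On $\{\nabla u\ne0\}$ the equation is locally uniformly elliptic. By Schauder theory \cite{GT}, $u$ is therefore $C^2$ on this set, is smooth at those of its points where $u\neq0$, and satisfies there
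\[
L_pu=-\lambda|u|^{p-2}u,\qquad \partial_\nu u=0\ \text{ on }\partial M
\]
in the classical sense.

\section{Eigenvalue Estimate for the $p$-Operator}\label{sec:estimate}

We assume the hypotheses of Theorem \ref{thm:main}. Replacing $L$ by $c^2L$ replaces $\lambda$ by $c^p\lambda$ and $D$ by $D/c$. We may therefore assume that $\lambda=p-1$, and the claim becomes $D\ge\pi_p$. We begin with the model.

\begin{lemma}\label{lem:model}
For every $\mu>0$ there are $k\in\mathbb R$, $a<0<b$ and an increasing homeomorphism $w:[a,b]\to[-1,\mu]$ with $w(0)=0$ and the following properties.
\begin{itemize}
\item[(i)] On $(a,b)$, the function $w$ is $C^2$, is smooth away from $0$, and satisfies $w'>0$ and
\begin{equation}\label{eq:ode}
w''=-(k+h)\,w',\qquad\text{where }h:=\frac{|w|^{p-2}w}{(w')^{p-1}}.
\end{equation}
Moreover, $h'>0$ away from $0$, and $w'\to0$ at $a$ and at $b$.
\item[(ii)] We have $b-a\ge\pi_p$, with equality if and only if $k=0$, and this happens if and only if $\mu=1$. In that case $b=-a=\pi_p/2$.
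\end{itemize}
\end{lemma}

\begin{proof}
Let $k_0=\min_{s>0}(1+s^p)/s$. For $|k|<k_0$, the function
\[
\Phi(s)=1+ks+|s|^p
\]
is positive on $\mathbb R$, and $1/\Phi$ is integrable. So the solution of $s'=\Phi(s)$, $s(0)=0$ increases from $-\infty$ to $\infty$ on a bounded interval $(a,b)$. Put
\[
h=|s|^{p-2}s,\qquad w(t)=s(t)\exp\Big(-\int_0^t(k+h)\Big).
\]
Since $s'-s(k+h)=1$, we have $w'=\exp(-\int_0^t(k+h))>0$. Hence $w/w'=s$, and \eqref{eq:ode} holds. Away from $0$, the functions $s$, $h$, $w$ are smooth and $h'=(p-1)|s|^{p-2}\Phi(s)>0$.

Regarded as a function of $s\ne0$, $\log|w|$ has the derivative $1/(s\Phi(s))$, which is integrable at $\pm\infty$. Thus $w$ has finite limits $w(a)<0<w(b)$, and $w'=w/s\to0$ at both ends. We now pair $s$ with $-s$ and use that $w/s\to1$ as $s\to0$. This gives
\begin{equation}\label{eq:range}
\log\frac{w(b)}{|w(a)|}=\int_0^\infty\Big(\frac1{\Phi(s)}-\frac1{\Phi(-s)}\Big)\frac{ds}{s}
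=-2k\int_0^\infty\frac{ds}{(1+s^p)^2-k^2s^2}.
\end{equation}
The right-hand side is continuous in $k$ and vanishes only for $k=0$. For $k=\pm k_0$ the denominator is a smooth non-negative function on $(0,\infty)$ with a zero, so the integral diverges. By monotone convergence, \eqref{eq:range} tends to $\mp\infty$ as $k\to\pm k_0$. Hence it equals $\log\mu$ for some $k$, and dividing $w$ by $|w(a)|$ gives the required range.

The same pairing yields
\begin{equation}\label{eq:length}
b-a=\int_{\mathbb R}\frac{ds}{\Phi(s)}=\int_0^\infty\frac{2(1+s^p)\,ds}{(1+s^p)^2-k^2s^2}\ge\int_0^\infty\frac{2\,ds}{1+s^p}=\pi_p,
\end{equation}
where the last step is the substitution $r=s(1+s^p)^{-1/p}$. Equality holds exactly when $k=0$. In that case $\Phi$ is even, so $a=-b$.
\end{proof}

\subsection{Gradient comparison}
Let $w$ be as in Lemma \ref{lem:model}, and let $u$ be an eigenfunction with eigenvalue $p-1$ and values in $[w(a),w(b)]$. We set
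\[
v=w^{-1}\circ u,\qquad Q=|\nabla v|^2,\qquad U=\{a<v<b,\ Q>0\}.
\]
The function $v$ is continuous on $M$, is $C^1$ on $\{a<v<b\}$, is $C^2$ on $U$, and is smooth on $U\setminus\{v=0\}$. By the Neumann condition and \eqref{eq:convex},
\begin{equation}\label{eq:bdry}
\partial_\nu v=0\quad\text{and}\quad\partial_\nu Q\le0\qquad\text{on }U\cap\partial M .
\end{equation}
In particular, $\nabla v$ is tangent to $\partial M$, so its local flow stays in $M$.

On $U$, the chain rule and \eqref{eq:ode} give
\[
L_pu=w'(v)^{p-1}\big(L_pv-(p-1)(k+h(v))Q^{p/2}\big),
\]
while the eigenvalue equation says that $L_pu=-(p-1)w'(v)^{p-1}h(v)$. Since $H_v(\nabla v,\cdot)=\frac12dQ$, we obtain
\begin{equation}\label{eq:v}
Lv+\frac{p-2}{2Q}\langle\nabla v,\nabla Q\rangle=f(v,Q),
\end{equation}
where $f(t,q):=(p-1)\big(kq+h(t)(q-q^{1-p/2})\big)$.

\begin{lemma}\label{lem:PQ}
There is a continuous vector field $B$ on $U$ such that the elliptic operator
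\[
\cP\eta:=L\eta+\frac{p-2}{Q}H_\eta(\nabla v,\nabla v)+\langle B,\nabla\eta\rangle
\]
satisfies
\begin{equation}\label{eq:PQ}
\cP Q\ge2|H_v|^2+2(p-1)h'(v)\,Q^2\big(1-Q^{-p/2}\big)\qquad\text{on }U\setminus\{v=0\}.
\end{equation}
\end{lemma}

\begin{proof}
The symbol of $\cP$ has the eigenvalue $p-1$ along $\nabla v$ and the eigenvalue $1$ orthogonally to it, so $\cP$ is elliptic. Differentiating \eqref{eq:v} along $2\nabla v$ gives
\[
2\langle\nabla v,\nabla Lv\rangle+\frac{p-2}{Q}H_Q(\nabla v,\nabla v)+\langle B,\nabla Q\rangle=2Q\,\partial_tf(v,Q),
\]
where
\[
B=(p-2)\Big(\frac{\nabla Q}{2Q}-\frac{\langle\nabla v,\nabla Q\rangle}{Q^2}\nabla v\Big)-2\,\partial_qf(v,Q)\,\nabla v .
\]
The field $B$ does not involve $h'$, so it is continuous on all of $U$. Now apply \eqref{eq:bochner} to $v$.
\end{proof}

By \eqref{eq:PQ}, $Q$ is a strict subsolution where $Q>1$ and $v\ne0$. To keep the maximum away from $\{v=0\}$, we give the usual exponential perturbation a corner there.

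\begin{theorem}[Gradient comparison]\label{thm:grad}
For all $x,y\in M$ we have $|v(x)-v(y)|\le d(x,y)$.
\end{theorem}

\begin{proof}
Replacing $u$ by $\xi u$ and letting $\xi\nearrow1$ at the end, we may assume that $a<v<b$ on $M$. Then $v\in C^1(M)$, and we must show that $Q\le1$.

Suppose that $\max Q>1$. The continuous function $\cP v$ is bounded on the compact set $\{Q\ge1\}\subset U$. So for a large constant $C>0$,
\begin{equation}\label{eq:barrier}
\cP e^{C|v|}=Ce^{C|v|}\big((p-1)CQ+\operatorname{sgn}(v)\,\cP v\big)>0\qquad\text{on }\{Q\ge1,\ v\neq0\}.
\end{equation}
For small $\epsilon>0$, the function
\[
G=Q+\epsilon e^{C|v|}
\]
attains its maximum over $M$ at a point $z$ with $Q(z)>1$.

Assume first that $v(z)=0$, and let $\sigma$ be the integral curve of $\nabla v$ with $\sigma(0)=z$. Since $Q$ is $C^1$ near $z$,
\[
G(\sigma(t))+G(\sigma(-t))=2G(z)+2\epsilon C\,Q(z)|t|+o(t).
\]
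This contradicts maximality.

Hence $v(z)\ne0$ and $G$ is smooth near $z$. If $z\in\partial M$, then $\partial_\nu G(z)\ge0$ by maximality and $\partial_\nu G(z)\le0$ by \eqref{eq:bdry}. So $\nabla G(z)=0$ whether or not $z$ lies on the boundary. Then $H_G(e,e)\le0$ for all $e$ in an open half-space of $T_zM$, and therefore for all $e$. Thus $\cP G(z)\le0$, which contradicts \eqref{eq:PQ} and \eqref{eq:barrier}.
\end{proof}

\subsection{Sharp estimate}
We first prove the inequality and then turn to the case of equality.

\begin{theorem}\label{thm:estimate}
If $\lambda=p-1$, then $D\ge\pi_p$.
\end{theorem}

\begin{proof}
Normalize a principal eigenfunction so that $\min u=-1$, and apply Lemma \ref{lem:model} with $\mu=\max u>0$. Then $v$ takes both values $a$ and $b$. Theorem \ref{thm:grad} and Lemma \ref{lem:model}(ii) give $D\ge b-a\ge\pi_p$.
\end{proof}

\begin{theorem}\label{thm:equality}
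If $\lambda=p-1$ and $D=\pi_p$, then $n=1$ and $\phi$ is constant.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. By Lemma \ref{lem:model}(ii), we have $k=0$ and $b=-a=D/2$. By Theorem \ref{thm:grad}, $Q\le1$ on $\{|v|<D/2\}$. Let
\[
M_\pm=\{v=\pm D/2\},\qquad E=\{0<|v|<D/2,\ Q=1\},\qquad\Sigma_\pm=E\cap\{v=\pm D/4\}.
\]

\emph{Step 1: $E$ is open in $M$, and $H_v=0$ on $E$.} Near a point of $E$, \eqref{eq:PQ} gives $\cP(Q-1)-c(Q-1)\ge0$ for some constant $c>0$. Also, $Q-1$ attains its maximum $0$ at that point. By the strong maximum principle \cite[Theorem 3.5]{GT}, together with Hopf's lemma \cite[Lemma 3.4]{GT} and \eqref{eq:bdry} at a boundary point, $Q\equiv1$ nearby. Then \eqref{eq:PQ} gives $H_v=0$ on $E$.

\emph{Step 2: any $x\in M_-$ and $y\in M_+$ are joined by an integral curve of $\nabla v$ along which $Q=1$.} Since $v$ is $1$-Lipschitz and $D$ is the diameter, we have $d(x,y)=D$. Let $\gamma:[-D/2,D/2]\to M$ be any shortest path from $x$ to $y$, parametrized by arc length. Then $v(\gamma(t))=t$, so $\langle\nabla v,\gamma'\rangle=1$ almost everywhere. As $|\nabla v|\le1$, it follows that $\gamma'=\nabla v$ and $Q=1$ almost everywhere along $\gamma$, and by continuity on all of $(-D/2,D/2)$. Since $\nabla v$ is $C^1$ on $U$, the path $\gamma$ is determined by the point $\gamma(-D/4)\in\Sigma_-$. In particular, $\Sigma_-$ and $\Sigma_+$ are non-empty.

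\emph{Step 3: $n=1$.} By Step 1 and \eqref{eq:bdry}, $\Sigma_\pm$ are compact $(n-1)$-dimensional manifolds, possibly with boundary. The set $E$ is open and closed in $\{0<|v|<D/2\}$. So the flow of $\pm\nabla v$ starting from $\Sigma_\pm$ exists and stays in $E$ for $0\le t<D/4$. Since $\nabla v$ is parallel on $E$, this flow preserves the metric and its orbits are geodesics. In other words, the maps
\[
z\mapsto\exp_z\big(\pm t\,\nabla v(z)\big),\qquad z\in\Sigma_\pm,
\]
are isometric immersions for $0\le t<D/4$. Here $\exp$ refers to any smooth extension of $(M,g)$ beyond its boundary. By the smoothness of $\exp$, they are still isometric immersions for $t=D/4$. We denote these last maps by $F_\pm$; they send $\Sigma_\pm$ into $M_\pm$. Being locally injective maps on compact spaces, they have finite fibres.

Fix $x\in M_-$. By Step 2, each $y\in M_+$ is the endpoint of a path that is determined by a point of the finite set $F_-^{-1}(x)$. Hence $M_+$ is finite, and so is $\Sigma_+=F_+^{-1}(M_+)$. As $\Sigma_+$ is a non-empty manifold of dimension $n-1$, we conclude that $n=1$.

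\emph{Step 4: $\phi$ is constant.} Now $M$ is an interval of length $D$ or a circle of length $2D$. Points $x\in M_-$ and $y\in M_+$ are at distance $D$, so $M$ is covered by the one or two shortest paths between them. In the interior of each path, $v$ is an arc length coordinate and $Q=1$. Since $k=0$, equation \eqref{eq:v} becomes $-\phi'=Lv=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is Theorem \ref{thm:estimate}. By Theorem \ref{thm:equality} and Lemma \ref{lem:BE}, equality implies $\BE(0,1)$.

Conversely, suppose that $L$ satisfies $\BE(0,1)$, and this time rescale so that $D=\pi_p$. By Lemma \ref{lem:BE}, $L=d^2/dt^2$ on an interval of length $\pi_p$ or on a circle of length $2\pi_p$. The model with $\mu=1$ satisfies $((w')^{p-1})'=-(p-1)|w|^{p-2}w$ on an interval of length $\pi_p$, and $w'$ vanishes at both ends. So $w$ is an eigenfunction with eigenvalue $p-1$ on the interval, and its even reflection is one on the circle. Thus $\lambda\le p-1$, and equality holds.
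\end{proof}

\begin{remark}
As in \cite{Va,Ko}, the constant is optimal in every dimension $n$. The product of a circle of length $2\pi_p$ with a flat $(n-1)$-torus satisfies $\BE(0,n)$ and has the eigenvalue $p-1$. Its diameter tends to $\pi_p$ as the torus shrinks.
\end{remark}

\end{document}
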